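\documentclass[prl,aps,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A sum rule and non-Anderson criticality in a model of disordered phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic lattice of random masses and springs when the masses or the spring constants can be negative. Numerical work has assigned all its mobility edges to the Anderson class, with exponent $\nu\approx1.55$. We prove a sum rule, valid for bars of any width, that bounds the smallest Lyapunov exponents, averaged over the disorder strength, by those of the clean lattice. For almost every spring disorder in this regime, it forces the localization length $\xi$ to be unbounded on both sides of $\omega^2=0$. For every mass disorder in this regime, we prove that $\omega^2=0$ terminates a band of localized unstable modes, with $\xi\simeq|\omega^2|^{-1/2}$. This edge has $\nu=1/2$ exactly and is not of the Anderson type.
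\end{abstract}
\maketitle

Disorder can localize lattice vibrations just as it localizes electrons \cite{And58,JSS83}. Vibrations, however, always include a rigid translation at zero frequency. In a stable solid this mode lies at the bottom of the spectrum. It lies inside the spectrum once negative stiffnesses or masses are allowed, as in models of the instantaneous normal modes of liquids \cite{Keyes,TE02} and of acoustic metamaterials \cite{Liu00}.

Pinski, Schirmacher and R\"omer \cite{PSR} computed the phase diagrams of a scalar lattice model, including its unstable regions, and found Anderson exponents at six transitions. A later analysis gave $\nu=1.550^{+0.020}_{-0.017}$ and extended the claim of universality to all phase boundaries \cite{PSWR}. All six transitions lie at $\omega^2\ne0$. Related numerical studies include Refs.~\cite{MG10,SB18} and the recent phase diagrams of Ref.~\cite{MRS26}, which exclude negative masses. For negative springs, mean-field theory predicts a singular density of states at $\omega^2=0$ \cite{TE02}.

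In this paper we treat localization near the line $\omega^2=0$ rigorously. We derive a sum rule for the Lyapunov spectrum with either kind of disorder. For mass disorder we show that the line is a further phase boundary, and we find its critical exponent, amplitude and finite-size scaling function.

The model is
\begin{equation}\label{model}
(Hu)_x\equiv\sum_{y\sim x}k_{xy}(u_x-u_y)-\omega^2m_xu_x=0 .
\end{equation}
For \emph{mass disorder}, $k_{xy}=1$ and $m_x=1+\Delta m\,b_x$. For \emph{spring disorder}, $m_x=1$ and $k_{xy}=1+\Delta k\,b_{xy}$. The $b$'s are independent and uniform on $[-\frac12,\frac12]$, and $\E$ is their average. Negative values occur when the width $\Delta=\Delta m$ or $\Delta k$ exceeds $2$. We write $\kappa=|\omega^2|^{1/2}$, and $L\ge0$ for the clean lattice Laplacian.

We use the localization length of the transfer-matrix method, as in Ref.~\cite{PSR}. Take a bar with periodic $M\times M$ cross section, $M\ge3$, and put $N=M^2$. Let $U_l$ be the displacements of slice $l$, $k_l$ the diagonal matrix of springs between slices $l$ and $l+1$, and $W_l$ the part of $H$ due to the masses and transverse springs of slice $l$. The pair $\bigl(U_l,\,k_{l-1}(U_l-U_{l-1})\bigr)$ is propagated by
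\begin{equation}
T_l=\begin{pmatrix}1&k_l^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\W_l&1\end{pmatrix}.
\end{equation}
These matrices are symplectic, independent and identically distributed, with $\E\ln\|T_l\|<\infty$. Their Lyapunov exponents are $\pm\gamma_i$, with $0\le\gamma_1\le\dots\le\gamma_N$. We set
\begin{equation}
\lambda_M=\frac1{\gamma_1},\quad
\Lambda_M=\frac{\lambda_M}{M},\quad
\xi=\limsup_{M\to\infty}\lambda_M .
\end{equation}
The clean exponents $\gamma_i^0$ are the numbers $\re z_q\ge0$ in increasing order, where
\begin{equation}\label{clean}
2\cosh z_q=2+\mu_q-\omega^2 .
\end{equation}
Here $\mu_q=4\sin^2(q_1/2)+4\sin^2(q_2/2)$, and $q$ runs over the $N$ transverse momenta. For $\omega^2<0$ we have $\gamma_1^0=2\operatorname{arsinh}(\kappa/2)\le\kappa$.

Our first result is the sum rule. Define a probability measure on the disorder strengths $\Delta>2$ by
\begin{equation}
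d\rho(\Delta)=\frac{4\,d\Delta}{\pi\Delta\sqrt{\Delta^2-4}} .
\end{equation}

(A) \emph{For mass or spring disorder, every $\omega^2<0$, every $M$ and every $j\le N$,}
\begin{equation}\label{sumrule}
\int\sum_{i=1}^{j}\gamma_i(\omega^2,\Delta)\,d\rho(\Delta)
\le\sum_{i=1}^{j}\gamma_i^0(\omega^2),
\end{equation}
\emph{with equality for $j=N$.}

In particular $\lambda_M\ge1/(s\kappa)$ outside a set of disorder strengths of $\rho$-measure at most $1/s$. For mass disorder we can remove the average and supply the matching bound.

(B) \emph{For every $\Delta m>2$ there are $\kappa_0,C>0$ such that, for $0<\kappa<\kappa_0$ and all $M$,}
\begin{align}
|\gamma_1/\kappa-1|&\le4\kappa^{1/4} &&(\omega^2=-\kappa^2),\label{neg}\\
\gamma_1&\le C\kappa^2\ln^3(1/\kappa) &&(\omega^2=+\kappa^2).\label{pos}
\end{align}
\emph{On $\Z^3$ the spectrum in $\omega^2$ is almost surely the whole real line. In $(-\kappa_0^2,0)$ it is pure point, with modes that decay exponentially at a rate of at least $\kappa(1-4\kappa^{1/4})$. Moreover, there is $\Delta_*>2$ such that for $2<\Delta m<\Delta_*$ the entire negative spectrum is pure point with exponentially decaying modes, and $\xi$ is bounded there away from $\omega^2=0$.}

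The self-adjoint operator behind these spectral statements is constructed below. Equations \eqref{neg} and \eqref{pos} give
\begin{equation}\label{nu}
\xi=|\omega^2|^{-1/2}\,[1+O(|\omega^2|^{1/8})],\qquad\omega^2\to0^- ,
\end{equation}
and a scaling function that does not depend on $\Delta m$,
\begin{equation}\label{fss}
\lim_{M\to\infty}\Lambda_M\bigl(\omega^2=x/M^2\bigr)=
\begin{cases}|x|^{-1/2},&x<0,\\ \infty,&x>0.\end{cases}
\end{equation}
Thus a dense band of localized modes ends with $\nu=1/2$. Measured in $|\omega|$ the exponent is $1$, which also differs from the Anderson value. The bound $\nu\ge2/3$ of Ref.~\cite{CCFS} concerns transitions driven by a change in the disorder distribution, whereas this edge does not move with $\Delta m$. By Fatou's lemma, \eqref{neg} also shows that \eqref{sumrule} with $j=1$ is sharp as $\kappa\to0$.

(C) \emph{For spring disorder and almost every $\Delta k>2$,}
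\begin{equation}\label{spring}
\limsup_{\omega^2\to0^-}\kappa\,\xi>0,\qquad
\limsup_{\omega^2\to0^+}\kappa\,\xi>0 .
\end{equation}

Here $\xi=\infty$ is allowed, and any power law $\xi\propto|\omega^2|^{-\nu}$ must have $\nu\ge1/2$. Extended unstable modes were reported in Ref.~\cite{PSR} for $\Delta k\gtrsim4$. By (C), unbounded localization lengths on the unstable side begin already at $\Delta k=2$.

At fixed $\omega^2=-\kappa^2$, mass disorder gives an Anderson model of width $\kappa^2\Delta m$, at a distance $\kappa^2$ below the clean band. Localization in such weak-disorder tails was proved by Klopp \cite{Klopp} and Elgart \cite{Elgart}. Elgart obtained a correlation length of roughly the inverse square root of the distance to the shifted band edge. Our upper bound on $\xi$ is an argument of this kind with a sharp constant. The main new steps are the \emph{lower} bounds on $\lambda_M$. They hold uniformly in $M$, unlike perturbation theory at fixed width \cite{SB04}. The proof of (A) uses Herman's subharmonicity idea \cite{Herman} and the analytic properties of sums of Lyapunov exponents exploited by Craig and Simon \cite{CS83}. Exact averages over rotations, for the sum of all positive exponents, are given in Refs.~\cite{AB02,Sadel}. We have not found \eqref{sumrule} in the literature.

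We begin the proofs with two known facts. Let $P_n=T_n\cdots T_1$, and write the moduli of its eigenvalues as $e^{\pm n\gamma_{i,n}}$, ordered as before. First, Aoun and Sert \cite{AS21} proved that for independent, identically distributed invertible matrices with finite logarithmic moment, $n^{-1}$ times the logarithm of the spectral radius of the product converges in mean to the top Lyapunov exponent. Applied to exterior powers, this gives
\begin{equation}\label{lln}
\E|\gamma_{i,n}-\gamma_i|\to0\qquad(n\to\infty).
\end{equation}
Second, close $n\ge3$ slices into a ring, and multiply the forward and backward hopping terms by $\zeta$ and $\zeta^{-1}$. The resulting matrix $H_n(\zeta)$ obeys Molinari's duality \cite{Mol09},
\[
|\det H_n(\zeta)|=|\zeta|^{-nN}|\det(P_n-\zeta^n)|\prod_l|\det k_l| .
\]
As in Ref.~\cite{Mol09}, Jensen's formula then gives, for $a\ge0$,
\begin{multline}\label{jensen}
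\int_0^{2\pi}\frac{d\theta}{2\pi}\ln|\det H_n(e^{a+i\theta})|\\
=n\sum_{i=1}^N\max(\gamma_{i,n},a)+\sum_l\ln|\det k_l| .
\end{multline}

To prove (A) and (C) together, take springs $k_{xy}=1+\delta v_{xy}$ and replace $-\omega^2m_x$ by $\kappa^2(1+\delta v_x)$. We need three choices,
\[
(v_{xy},v_x)=(0,b_x),\quad(b_{xy},0),\quad(b_{xy},-\tfrac12).
\]
In each, all $|v|\le\frac12$. For a function of $\delta$ put
$\langle f\rangle=\pi^{-1}\int_0^\pi f(2/\cos\varphi)\,d\varphi$.
The logarithmic potential of the arcsine law gives, for complex $w$,
\[
\langle\ln|1-w\delta/2|\rangle=\ln|w+\sqrt{w^2-1}|\ge0 ,
\]
where the branch of larger modulus is taken. The right side vanishes for $w\in[-1,1]$. Factorizing a polynomial $Q(\delta)$ with $Q(0)\ne0$, we obtain
\begin{equation}\label{poly}
\langle\ln|Q|\rangle\ge\ln|Q(0)| ,
\end{equation}
with equality if all its zeros are real and satisfy $|\delta|\ge2$.

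Fix the $v$'s. Equality holds in \eqref{poly} for each spring constant. It also holds for $\det H_n(e^{i\theta})$. Indeed, this matrix has the form $H^0+\delta Y$ with $H^0\ge\kappa^2$ and $Y$ Hermitian, and comparing the quadratic forms term by term gives $-H^0/2\le Y\le H^0/2$. Equation \eqref{jensen} with $a=0$ therefore yields
\begin{equation}\label{total}
\Bigl\langle\sum_{i=1}^N\gamma_{i,n}\Bigr\rangle=\sum_{i=1}^N\gamma_i^0 .
\end{equation}
Next, each matrix element of the exterior power $\wedge^{N-j}P_n$ is a polynomial in $\delta$ divided by a product of spring constants. Take the element between unit vectors that attain the norm at $\delta=0$. Applying \eqref{poly} to the numerator, and its equality case to the denominator, gives
\begin{equation}\label{top}
\frac1n\bigl\langle\ln\|\wedge^{N-j}P_n\|\bigr\rangle\ge\sum_{i>j}\gamma_i^0 .
\end{equation}
Now apply $\E$ to \eqref{total} and \eqref{top} and let $n\to\infty$. Both integrands lie between $0$ and $N\,\E\ln\|T_1\|\le C_{M,\kappa}\ln(2+|\delta|)$, which is integrable in $\varphi$. They converge to $\sum_i\gamma_i$ and $\sum_{i>j}\gamma_i$, by \eqref{lln} and the definition of the exponents. Subtracting the limits, we find
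\begin{equation}\label{general}
\Bigl\langle\sum_{i\le j}\gamma_i\Bigr\rangle\le\sum_{i\le j}\gamma_i^0 ,
\end{equation}
with equality for $j=N$.

For the first two choices of $v$ the exponents are even in $\delta$, and $|\delta|$ has law $\rho$. This proves (A). For the third choice we discard the contribution of $\delta<0$ and obtain
\begin{equation}\label{stable}
\int\gamma_1\bigl(\kappa^2(\Delta k/2-1),\Delta k\bigr)\,d\rho(\Delta k)\le2\kappa .
\end{equation}
In \eqref{sumrule} with $j=1$, and in \eqref{stable}, Fatou's lemma lets us replace $\gamma_1$ by $\liminf_M\gamma_1=1/\xi$. Divide by $\kappa$ and apply Fatou's lemma again along a sequence $\kappa\to0$. The resulting lower limits are integrable, hence finite for almost every $\Delta k>2$. This proves (C).

We turn to mass disorder and first prove the upper bounds on $\gamma_1$ in (B). From now on, positive constants $c$ and $C$ may depend on an upper bound for $\Delta m$, but not on $M$ or $\kappa$. We need an estimate for random determinants. \emph{Let $X=\sum_{x=1}^Vb_xX_x$, with fixed complex matrices $X_x$ of rank one. If $\E\operatorname{tr}X^\dagger X\le\beta V$ and $0<\beta\le\frac12$, then}
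\begin{equation}\label{det}
\bigl|\E\ln|\det(1+X)|\bigr|\le CV\beta\ln(1/\beta).
\end{equation}

To see this, put $\Psi(t)=\E\ln|\det(1+tX)|$. The eigenvalues $s_i$ of $X$ satisfy $\E\sum s_i=0$ and, by Schur's inequality, $\E\sum|s_i|^2\le\beta V$. Since $\ln|1+s|\le\re s+|s|^2/2$, we have $\Psi(1)\le\beta V/2$. In the other direction, every complex $s$ obeys
\[
\frac1\beta\int_1^{1+\beta}\bigl(\ln|1+ts|-t\re s\bigr)dt\ge-C|s|^2\ln\frac1\beta .
\]
For $|s|\le\frac14$ this follows from Taylor's formula. For $|s|>\frac14$ it follows because the mean of $\ln|t+1/s|$ over an interval of length $\beta$ is at least $\ln(\beta/2e)$. Hence $\Psi(t)\ge-CV\beta\ln(1/\beta)$ for some $t\in[1,1+\beta]$.

It remains to return to $t=1$. The function $\E\ln|w+b_x|$ increases with $|\re w|$ and with $|\operatorname{Im}w|$. For $t\ge1$ this gives
\[
\E\ln|w+tb_x|\le\ln t+\E\ln|w+b_x| .
\]
The determinant is affine in each $b_x$, so we can rescale the variables one at a time. Thus $\Psi(t)\le\Psi(1)+V\ln t\le\Psi(1)+V\beta$, and \eqref{det} follows.

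We apply this to the ring, with $V=nN$. The clean matrix $H_n^0(e^{a+i\theta})$ is diagonal in plane waves. Its eigenvalues are
\[
p_q(\theta')=2\cosh z_q-2\cosh(a+i\theta'),
\]
with $\theta'\in\theta+2\pi\Z/n$. They are nonzero if $a>0$ differs from all $\gamma_i^0$. Write $(H_n^0)^{-1}=A^2$ with $A$ diagonal in plane waves. Then $\det H_n=\det H_n^0\,\det(1+X)$, where $X=-\omega^2\Delta m\,A\operatorname{diag}(b)A$. By translation invariance,
\[
\frac1V\E\operatorname{tr}X^\dagger X
=\frac{\kappa^4\Delta m^2}{12}\Bigl(\frac1V\sum_{q,\theta'}\frac1{|p_q(\theta')|}\Bigr)^2 .
\]
As $n\to\infty$ the bracket converges, uniformly in $\theta$, to
$J(a)=N^{-1}\sum_q\int d\theta'/(2\pi|p_q(\theta')|)$.
Define $\Phi(a)=N^{-1}\sum_i\max(\gamma_i,a)$, and let $\Phi^0$ be its clean value. Equations \eqref{lln}, \eqref{jensen} and \eqref{det} give
\begin{equation}\label{compare}
|\Phi(a)-\Phi^0(a)|\le C\beta\ln(1/\beta)
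\end{equation}
whenever $\kappa^4\Delta m^2J(a)^2\le\beta\le\frac12$.

To estimate $J$, let $\kappa$ be small and $\kappa^2\le a\le1$. By \eqref{clean}, $z_q$ is either real and bounded or imaginary and small, and $|z_q|\ge c|\mu_q-\omega^2|^{1/2}$. Factorizing $p_q$ into two hyperbolic sines gives $|p_q|\ge cD_+D_-$, where
\[
D_\pm=|a\pm\re z_q|+\operatorname{dist}(\theta'\pm\operatorname{Im}z_q,2\pi\Z).
\]
Since $D_++D_-\ge a+|z_q|$, partial fractions give
\[
\int_0^{2\pi}\frac{d\theta'}{|p_q|}\le\frac{C\ln(C/|a-\re z_q|)}{\kappa^2+|\mu_q-\omega^2|^{1/2}} .
\]
The mean of the logarithm over an $a$-interval of length at least $\kappa^2$ is at most $C\ln(1/\kappa)$. In the sum of the inverse denominators, $q=0$ contributes at most $1/\kappa$. There are at most $C\kappa^2N$ nonzero $q$ with $\mu_q\le2\kappa^2$, and together they contribute at most $CN$. The rest contribute at most $C\sum_{q\ne0}\mu_q^{-1/2}\le CN$. Every such interval therefore contains an $a$, different from all $\gamma_i^0$, with
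\[
J(a)\le C\ln(1/\kappa)\,[1+1/(N\kappa)] .
\]
Put $\sigma=\max(\kappa^2,1/N)$. At this $a$ we may take $\beta=C\kappa^2\sigma\ln^2(1/\kappa)$ in \eqref{compare}, so that
\begin{equation}\label{error}
|\Phi(a)-\Phi^0(a)|\le C_1\kappa^2\sigma\ln^3(1/\kappa).
\end{equation}

For $\kappa^2\le h\le\kappa$, choose points $a\in\gamma_1^0+[h,2h]$ and $a'\in\gamma_1^0+[3h,4h]$ at which \eqref{error} holds. Let $f$ be the fraction of clean exponents not exceeding $\gamma_1^0+h$. Then $\Phi^0(a')-\Phi^0(a)\ge hf$, whereas $\gamma_1\ge a'$ would imply $\Phi(a')=\Phi(a)$. Consequently
\begin{equation}\label{criterion}
\gamma_1<\gamma_1^0+4h\quad\text{if}\quad hf>2C_1\kappa^2\sigma\ln^3(1/\kappa).
\end{equation}
For $0<y\le1$, the fraction of momenta with $\mu_q\le y$ is at least $c\max(y,1/N)$. For $\omega^2=-\kappa^2$ take $h=\kappa^{5/4}$. Since $\sinh\gamma_1^0\ge\kappa$, every $q$ with $\mu_q\le\kappa h$ counts towards $f$. Thus $hf\ge c\kappa^{3/2}\sigma$, and \eqref{criterion} gives the upper bound in \eqref{neg}. For $\omega^2=\kappa^2$ we have $\gamma_1^0=0$ and $f\ge c\sigma$. Taking $h$ to be a large multiple of $\kappa^2\ln^3(1/\kappa)$ proves \eqref{pos}.

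We next prove localization at $\omega^2=-\kappa^2$, using the finite-volume fractional-moment method \cite{AM93,ASFH}. The argument applies to $\Z^3$ and to every bar, with $d(x,y)$ the Euclidean distance, taken periodically across a bar. For a finite set of sites $\Omega$, let $G_\Omega$ be the inverse of the corresponding submatrix $H_\Omega$ of $L+\kappa^2m$, extended by zero. We use the standard a priori bound \cite{AM93,ASFH}: for $0<s<1$, the average of $|G_\Omega(x,y)|^s$ over $m_x$ and $m_y$ alone is at most $C_s(\kappa^2\Delta m)^{-s}$. In particular,
\[
\tau(x,y)\equiv\sup_\Omega\E|G_\Omega(x,y)|^{1/2}\le C/\kappa .
\]
Let $B$ and $B^+$ be the balls of radii $R$ and $R+1$ about $x$. For $y\notin B^+$, two resolvent identities give
\[
G_\Omega(x,y)=\sum G_{\Omega\cap B}(x,u)\,G_\Omega(u',v)\,G_{\Omega\setminus B^+}(v',y),
\]
summed over bonds $uu'$ leaving $B$ and $vv'$ leaving $B^+$. The outer factors are independent of each other and of $m_{u'}$ and $m_v$. Hence
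\begin{align}
\tau(x,y)&\le\Theta\max_{d(x,v')\le R+2}\tau(v',y),\label{iterate}\\
\Theta&=\frac{CR^6}{\kappa}\sup_{\substack{\Omega\subset B\\ d(x,u)>R-1}}\E|G_\Omega(x,u)|^{1/2}.\nonumber
\end{align}

Set $\eta=\kappa^{1/4}$, $\ell=\lceil\kappa^{-5/6}\rceil$ and $R=\kappa^{-13/10}$. Cut the lines parallel to the axis into segments of $\ell$ sites. Call $B$ good if every segment meeting it has mean mass $\bar m\ge1-\eta/2$. By Hoeffding's inequality, this fails with probability $P_{\rm bad}\le CR^3\exp(-c\kappa^{-1/3})$. For a real function $\psi$ on a segment, summation by parts gives
$|\sum(m_z-\bar m)\psi_z^2|\le2\ell\Delta m\|\psi\|\|\nabla\psi\|$. Therefore
\[
\|\nabla\psi\|^2+\kappa^2\sum m_z\psi_z^2\ge\kappa^2(\bar m-\kappa^2\ell^2\Delta m^2)\|\psi\|^2 .
\]
For small $\kappa$ we have $\kappa^2\ell^2\Delta m^2\le\eta/2$. Summing over segments, we find on a good ball
\begin{equation}\label{gap}
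H_\Omega\ge(1-\eta)\kappa^2\qquad\text{for all }\Omega\subset B .
\end{equation}

We now make a Combes--Thomas estimate \cite{CT73} with the weight $r_z=[\kappa^{-2}+d(x,z)^2]^{1/2}$. A step in direction $i$ changes $r_z$ by at most $(2d_i+1)/(2r_z-1)$, where $d_i$ is the $i$th coordinate distance from $x$. Hence $\sum_{z'\sim z}(r_{z'}-r_z)^2\le2+C\kappa$. Put $a=(1-\eta)\kappa$. The symmetric part of $e^{ar}H_\Omega e^{-ar}$ differs from $H_\Omega$ by nearest-neighbour entries $1-\cosh a(r_z-r_{z'})$, whose absolute row sums are at most $a^2(1+C\kappa)$. By \eqref{gap}, this symmetric part is at least $\eta\kappa^2/2$. On a good ball we thus have
\[
|G_\Omega(x,u)|\le C\kappa^{-3}e^{-aR}\qquad\text{for }d(x,u)>R-1 .
\]
By H\"older's inequality and the a priori bound with $s=3/4$, bad balls add at most $C\kappa^{-1}P_{\rm bad}^{1/3}$ to $\E|G_\Omega(x,u)|^{1/2}$. This is smaller than $e^{-aR/2}$, since $aR\le\kappa^{-3/10}\ll\kappa^{-1/3}$. The powers of $1/\kappa$ in $\Theta$ can be absorbed because $\eta\kappa R=\kappa^{-1/20}\gg\ln(1/\kappa)$. So $\Theta\le e^{-\alpha(R+2)/2}$ with $\alpha=(1-2\eta)\kappa$, and iterating \eqref{iterate} gives
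\begin{equation}\label{decay}
\tau(x,y)\le C_\kappa\,e^{-\alpha d(x,y)/2}.
\end{equation}

For $\Delta m$ near $2$ this extends to all $\omega^2<0$. Fix $\kappa_1$ so small that the argument applies for all $\kappa\le\kappa_1$ and $2<\Delta m\le3$. For $\kappa\ge\kappa_1$, keep the parameters and the weight belonging to $\kappa_1$, and require also that a good ball contain no negative mass. On such a ball $H_\Omega$ increases with $\kappa$, and the a priori bound only improves. The extra failure probability is at most $CR^3(\Delta m-2)$. For small $\Delta m-2$, $\Theta$ therefore stays uniformly below $1$, and \eqref{decay} holds with a single $\alpha>0$ for all $\kappa\ge\kappa_1$.

To pass from \eqref{decay} to $\gamma_1$, let $\Omega$ consist of slices $1,\dots,n$, and let $G_{1n}$ be the corner block of $G_\Omega$. Solutions with $U_0=0$ obey $U_1=G_{1n}U_{n+1}$. They form an $N$-dimensional space, so the $N$th largest singular value of $P_n$ is at least $1/(\sqrt2\|G_{1n}\|)$. Equation \eqref{decay} and Markov's inequality give $\gamma_1\ge\alpha$. This completes the proof of \eqref{neg} and of the statement on $\xi$ for $\Delta m<\Delta_*$.

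We finally prove the spectral statements in (B). They need a separate argument, because the Anderson potential depends on the eigenvalue, as stressed in Ref.~\cite{MRS26}, and negative masses prevent the usual symmetrization by $\sqrt m$. Let $\mathcal H$ be the completion of the finitely supported functions on $\Z^3$ in the elastic norm $\|u\|_{\mathcal H}=\|\nabla u\|$. In three dimensions $g_x=L^{-1}\delta_x$ belongs to $\mathcal H$, and $(g_x,u)_{\mathcal H}=u_x$. On finitely supported $u$ define the symmetric operator
\begin{equation}
Su=L^{-1}mu=\sum_xm_x\,(g_x,u)_{\mathcal H}\,g_x .
\end{equation}
For $u,w\in\mathcal H$, the relation $S^\dagger u=w$ means $mu=Lw$ at every site. Thus \eqref{model} reads $S^\dagger u=tu$, with $t=1/\omega^2$.

The operator $S$ is almost surely essentially self-adjoint. Suppose that $u\in\mathcal H$ and $mu=\pm iLu$. Then $\nabla u$ and $mu$ are square summable. By the Borel--Cantelli lemma, every site $x$ is within $O(\ln(2+|x|))$ steps, along the axis, of a site with mass above $1$. Summing differences along these paths gives $\sum_{|x|\le r}|u_x|^2=O(\ln^2r)$. Let $0\le\chi\le1$ equal $1$ for $|x|\le r$, vanish for $|x|\ge2r$, and satisfy $|\nabla\chi|\le1/r$. Then
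\begin{align*}
0&=\re\sum_x\chi_x\bar u_x(Lu)_x\\
&=\sum_{\text{bonds }xy}\frac{\chi_x+\chi_y}{2}|u_x-u_y|^2+O\Bigl(\frac{\ln r}{r}\Bigr).
\end{align*}
Letting $r\to\infty$ gives $u=0$, as required. The spectrum in (B) is that of the closure of $S$, expressed through $\omega^2=1/t$, together with the limit point $\omega^2=0$.

Given $t\ne0$, choose an allowed mass $m_0$ with $0<m_0/t<12$. This is possible for either sign of $t$ because $\Delta m>2$. Choose $q$ with $\hat L(q)=m_0/t$, where $\hat L$ is the Fourier symbol of $L$. Take $u_x=e^{iq\cdot x}\chi_0(x/r)$, with $\chi_0\ne0$ smooth and compactly supported. Then $\|u\|_{\mathcal H}^2\ge cr^3$. If all masses on the support equal $m_0$,
\[
\|(S-t)u\|_{\mathcal H}^2=\int\frac{d^3p}{(2\pi)^3}\frac{|m_0-t\hat L(p)|^2}{\hat L(p)}|\hat u(p)|^2=O(r),
\]
since $\hat u$ decays rapidly away from $q$ and $1/\hat L$ is integrable. Almost surely, translates of the support carry masses arbitrarily close to $m_0$. Weyl's criterion, applied to a countable dense set of $t$, shows that the spectrum is the whole line.

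Now fix $x$ and a frequency at which \eqref{decay} holds, and let $0<\alpha'<\alpha$. By Fatou's lemma, $\sum_ye^{\alpha'd(x,y)/2}|G_\Omega(x,y)|^{1/2}$ is almost surely bounded along a subsequence of growing cubes. A pointwise limit gives a solution of $(L-\omega^2m)u=\delta_x$ that decays at rate $\alpha'$. It satisfies $(S-t)u=-tg_x$. By Fubini's theorem, almost surely $g_x$ lies in the range of $S-t$ for almost every $t$ in the interval considered.

This is the hypothesis of the Simon--Wolff theorem \cite{SW86}. The theorem states that, for almost every strength of a rank-one perturbation along $g_x$, the perturbed spectral measure of $g_x$ is pure point in that interval. Resampling $m_x$ is such a perturbation, and it preserves the law of $S$. By spectral averaging \cite{SW86}, the atoms almost surely avoid the eigenvalues of the original $S$ and the null set on which $u$ fails to exist. The eigenvectors at these atoms are then multiples of $u$. Since the $g_x$ span $\mathcal H$, the spectrum in the interval is pure point, with a complete set of modes decaying at rate $\alpha'$. This completes the proof of (B).

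In conclusion, Anderson universality does not hold on every phase boundary of this model. For mass disorder, the half-line $\omega^2=0$, $\Delta m>2$ bounds a localized phase with $\nu=1/2$ and the scaling function \eqref{fss}. Just above $\Delta m=2$ it is the only place where the localization length of the unstable modes diverges. For spring disorder, the sum rule excludes any weaker power law at $\omega^2=0$ for almost every $\Delta k>2$. We have not proved that the stable modes next to this line are extended, since \eqref{pos} only shows that their localization length is much larger. Nor have we determined the exact exponent for springs. The numerical exponents of Refs.~\cite{PSR,PSWR} at nonzero frequency are unaffected by our results.

\end{document}
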